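\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumerate}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Bk}{\operatorname{Bk}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Supp}{\operatorname{Supp}}
\renewcommand{\div}{\operatorname{div}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

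\begin{document}
\title{Homology planes containing a bubble}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A bubble on an open surface is a $(-1)$-curve meeting the boundary of a completion normally in two points. We prove Palka's Negativity Conjecture for every complex $\Z$-homology plane of log general type which contains a bubble. Together with Pe{\l}ka's theorem this classifies such surfaces. It follows that, outside a bounded family, all $\Z$-homology planes of log general type, and in particular all smooth contractible surfaces of log general type, belong to the known series built from lines and conics. The statement fails for $\Q$-homology planes.
\end{abstract}

\maketitle

\section{Main results}

A \emph{homology plane} is a smooth complex algebraic surface $S$ with $H_i(S,\Z)=0$ for $i>0$. The problem of classifying these surfaces, the contractible ones above all, goes back to Ramanujam \cite{Ram}. It is solved when $S$ is not of log general type, see \cite[\S 3.4]{Miy}. For log general type, tom Dieck and Petrie \cite{tD,tDP} constructed infinite series of examples from planar arrangements of lines and conics, and conjectured that all examples arise from such arrangements. Their construction breaks each loop of a boundary by blowing up and leaving out the last exceptional curve. This curve is a \emph{bubble}: a $(-1)$-curve on a log smooth completion $(X,D)$ which is not contained in $D$ and meets $D$ transversally in exactly two smooth points.

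Palka's theory of almost minimal models \cite{Pa19,Pa24} gives an approach to the classification. His \emph{Negativity Conjecture} \cite[4.7]{Pa19} predicts that $\kappa(K_X+\frac12D)=-\infty$, even for $\Q$-homology planes. Pe{\l}ka \cite{Pe} listed the $\Q$-homology planes of log general type with this property. Whether the list misses any homology plane, or even a whole infinite series of them, was left open; see the survey \cite{Ag}. We prove the following.

\begin{thm}\label{thm:main}
Let $(X,D)$ be a log smooth completion of a homology plane $S$ of log general type. If $S$ contains a bubble then $\kappa(K_X+\frac12D)=-\infty$.
\end{thm}

\begin{cor}\label{cor:main}
Let $(X,D)$ be the minimal log smooth completion of a homology plane $S$ of log general type.
\begin{enumerate}[(1)]
\item If $S$ contains a bubble, or if $K_X\cdot(K_X+D)=0$, then $S$ is one of the surfaces listed in \cite[Theorem 1.6]{Pe}. In particular, some birational morphism $X\to\P^2$ maps $D$ onto a sum of lines and conics, the sheaf $\mathcal T_X(-\log D)$ has no cohomology, and $S$ has at most six automorphisms.
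\item The surfaces $S$ missing from that list, if there are any, form a bounded family and realize only finitely many weighted graphs of $D$. So the list is complete once $b_2(X)$ exceeds an absolute constant.
\end{enumerate}
\end{cor}

The three properties in (1) are those predicted by tom Dieck--Petrie, Flenner--Zaidenberg and Koras, see \cite[Conjecture 1.1]{Pe}. We do not know whether the bounded family in (2) is empty, so the Negativity Conjecture for homology planes without bubbles remains open. Integral acyclicity cannot be replaced by rational acyclicity, see Example \ref{ex:rational}.

\smallskip
Here is the idea of the proof. Suppose that $\kappa(K_X+\frac12D)\geq0$. The almost minimal model for the coefficient $\frac12$ shows that $2K_X+D$ has a section; the invariants used in this step come from \cite{Pa19,KP}. The formula for $\chi(\mathcal T_X(-\log D))$ of Flenner and Zaidenberg \cite{FZ} then gives a section of $\Omega^1_X(\log D)\otimes K_X$. We view it as a foliation, as in \cite{Br}. On the complement of a bubble there is also a logarithmic $1$-form, and comparing the two forces the foliation to be nonsingular in the logarithmic sense. A suitable choice of the section is moreover closed, up to a power of the equation of the bubble. Such a foliation is transverse to at most two boundary components, and each of the resulting configurations leads to a contradiction.

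In Section \ref{sec:prelim} we remove bubbles and describe the resulting boundary. Section \ref{sec:mmp} deals with the almost minimal model and Section \ref{sec:fol} with foliations. The proofs are completed in Section \ref{sec:proof}.

\tableofcontents

\section{Preliminaries}\label{sec:prelim}

We work over $\C$ and write $K=K_X$. For a divisor $Q$ we abbreviate $\chi(\cO_X(Q))$ to $\chi(Q)$. The topological Euler characteristic is denoted by $e$.

\subsection{Boundaries}
Two components of a log smooth boundary may meet more than once. A surface of log general type has a unique minimal log smooth completion, and there the non-branching rational boundary components have negative self-intersection \cite[\S 2.2]{Pe}.

For a reduced divisor $T\leq D$ let $\#T$ be the number of its components and let $\beta(T)=T\cdot(D-T)$. For a component $C$ we put $\beta_C=\beta(C)$ and call $w_C=-C^2$ its \emph{weight}. It is a \emph{tip} if $\beta_C=1$ and is \emph{branching} if $\beta_C\geq3$. For twigs, their discriminants $d$, inductances $\ind$ and barks $\Bk$ we follow \cite[\S 4]{Pa24}. An admissible twig $T$ with tip $C$ satisfies $\ind(T)\geq 1/w_C\geq 1/d(T)$. We write $\ind D$ for the sum of the inductances of the maximal twigs of $D$.

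We use three general results.
\begin{enumerate}[(A)]
\item \emph{Bogomolov--Sommese} \cite[6.9]{EV}. An invertible subsheaf of $\Omega^1_X(\log D)$ is not big.
\item \emph{Langer} \cite{La}. If $(Y,B)$ is a log canonical surface and a multiple of $K_Y+B$ is effective then $(K_Y+B)^2\leq 3e_{\rm orb}(Y,B)$. The number $e_{\rm orb}$ is a weighted Euler characteristic. A cyclic quotient point of order $d\geq1$, at which $B$ consists of the two toric axes with coefficients $a,b\in[0,1]$, has weight $(1-a)(1-b)/d$.
\item \emph{Suzuki} \cite{Su}. Let $\phi$ be a regular function on a smooth affine surface, with connected general fiber $F^\circ$. Then every nonempty fiber satisfies $e(\phi^{-1}(b))\geq e(F^\circ)$. If $a$ divides the multiplicities of all components of $\phi^{-1}(b)$, then applying this to the \'etale cover $s^a=\phi-b$ gives $e(\phi^{-1}(b))\geq e(F^\circ)/a$.
\end{enumerate}

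\subsection{Removing bubbles}
Let $S$ be a homology plane of log general type. It is affine \cite{Fu} and rational \cite{GS}, it contains no curve isomorphic to $\A^1$ \cite{MT}, its Picard group is trivial and its units are constant. Consider a sequence
\[S=U_0\supseteq U_1\supseteq\ldots\supseteq U_n=U,\qquad U_j=U_{j-1}\setminus A_j,\qquad n\geq0,\]
where $A_j$ is a bubble of $U_{j-1}$. Let $g_j$ be an equation of $A_j$ on $U_{j-1}$. \emph{From now on $(X,D)$ is the minimal log smooth completion of $U$.}

We have $\Pic U=0$, $e(U)=1$ and $H_1(U,\Z)\cong\Z^n$, and the $g_j$ form a basis of the units of $U$ modulo constants. The divisor $D$ is connected, supports an ample divisor and has arithmetic genus $n$. Its components are rational and generate $\Pic X$, so $\#D=\rho(X)+n$. The numbers $h^0(m(2K+D))$ do not depend on the completion. They are the same for $S$ and $U$, because a bubble $A$ satisfies $(m(2K+D)+jA)\cdot A=-j$. Put
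\[p=h^0(2K+D),\qquad q=h^0(3K+D).\]

Since $U$ contains no $\A^1$, the divisor $K+D-\Bk D$ is nef and big, see \cite[\S 4]{Pa24}. By Kawamata--Viehweg vanishing $p=\chi(2K+D)$, so
\begin{equation}\label{eq:p}
K\cdot(K+D)=p-n,\qquad (K+D)^2=p+n-2.
\end{equation}
Since $(K+D-\Bk D)^2=(K+D)^2+\ind D$, inequality (B) gives
\begin{equation}\label{eq:bmy}
p+n+\ind D\leq5.
\end{equation}
In particular, bubbles cannot be removed indefinitely. We also note that
\begin{equation}\label{eq:bmy2}
p+n\leq4\quad\text{if }n\geq2.
\end{equation}
Indeed, for $p+n=5$ inequality (B) applied to $(X,(1-\epsilon)D)$ reads $3-2\epsilon(2n-2)\leq3-3\epsilon(2n-2)+O(\epsilon^2)$.

\subsection{Boundaries with one loop}
Assume that $n=1$. Put $g=g_1$ and $m_C=\ord_Cg$. Up to scaling, $\div g=\sum m_CC$ is the only numerical relation among the components of $D$. The unique cycle of the dual graph is called the \emph{loop}. The \emph{sides} $D^+$ and $D^-$ are the sums of the components with $m_C>0$ and $m_C<0$, respectively. The divisor
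\[F=\sum_{C\leq D^+}m_CC\ \sim\ \sum_{C\leq D^-}|m_C|C\]
is nef and nonzero, so neither side is negative definite.

\begin{lem}[The loop and the sides]\label{lem:sides}\
\begin{enumerate}[(1)]
\item The loop contains a component with $m_C>0$ and one with $m_C\leq0$. The numbers $m_C$ on the loop have greatest common divisor $1$.
\item Let $B\leq D$ be connected and negative definite, and assume it meets only one other component $H$ of $D$. Then on $B$ the numbers $m_C$ have the same sign as $m_H$. In particular, $H+B$ does not contain the loop.
\item Non-branching components have weight at least $2$. The loop contains at least two branching components and each side contains at least one.
\item The sides are connected and $\beta(D^\pm)\leq2$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The curve $A_1$ is obtained by toric blowups over a common point of two components $C,C'$ of the loop. So $1=\ord_{A_1}g=am_C+a'm_{C'}$ with $a,a'\geq1$.

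(2) The inverse of the negated intersection matrix of $B$ has positive entries.

(3) A non-branching $(-1)$-curve $C$ would meet one component $C'$ twice. Then $m_C=2m_{C'}$, contrary to (1). Chains of non-branching components are therefore negative definite, and the rest follows from (2) and the nefness of $F$.

(4) Two connected components of one side would support disjoint nef divisors. By the Hodge index theorem these are proportional, which gives a second relation. A component adjacent to one side either lies in the other side or meets it. So $\beta(D^\pm)\geq3$ would give two loops.
\end{proof}

\begin{lem}[Small trees]\label{lem:trees}\
\begin{enumerate}[(1)]
\item No component of $D$ meets two tips of weight $2$.
\item Let $T\leq D$ be a tree with weights at least $2$ and $\beta(T)\leq2$, which is not negative definite. Then $\#T\geq6$. If $\#T=6$ and no vertex of $T$ has valency greater than $3$, then $T$ is a configuration of $(-2)$-curves of type $\widetilde{\rm D}_5$.
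\end{enumerate}
\end{lem}
\begin{proof}
(1) The difference of two such tips has even intersection with all components of $D$, so it is divisible by $2$ in $\Pic X$. Its half has square $-1$ and is orthogonal to $K$, which is impossible by parity.

(2) The graph of $T$ is not a Dynkin diagram. For $\#T\leq5$ this leaves only the $(-2)$-curves of type $\widetilde{\rm D}_4$, which contradict (1). With six vertices and valencies at most $3$ it leaves only $\widetilde{\rm D}_5$.
\end{proof}

\section{The almost minimal model for the coefficient $\frac12$}\label{sec:mmp}

Until the end of Section \ref{ssec:large} we assume that \emph{$U$ contains no bubble and $\kappa(2K+D)\geq0$.} In this section $n\geq0$ is arbitrary.

Let $\pi\colon(X,D)\to(X',D')$ be an almost minimalization of $(X,\frac12D)$. We recall its description from \cite[Corollary 6.3, Lemma 6.9]{Pa24}. Since the boundary is connected and not negative definite, peeling contracts exactly the maximal $(-2)$-twigs, and an almost log exceptional curve is a $(-1)$-curve meeting the boundary at most twice. Such a curve would give a complete curve, an $\A^1$ or a bubble in $U$, so there is none.

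Thus $\pi$ is a composition of \emph{steps}. A step contracts a boundary $(-1)$-curve $\ell$ together with a maximal $(-2)$-twig $\Delta_\ell$ meeting it (possibly $\Delta_\ell=0$), where $\ell$ meets the rest of the boundary at most twice. The outcome has the property that
\[P=2K'+D'-\Bk\Delta\]
is nef and semi-ample. Here $K'=K_{X'}$ and $\Delta$ is the sum of the maximal $(-2)$-twigs of $D'$.

By the minimality of $(X,D)$, every step creates a double point of the boundary. For $n=1$ this point is not an ordinary node, by Lemma \ref{lem:sides}(3). In that case the first step, if there is one, has $\beta_\ell=3$ and $\Delta_\ell\neq0$, and it raises the arithmetic genus of the boundary by $\#\Delta_\ell$. No step lowers the arithmetic genus.

Every blowdown in $\pi$ contracts a curve on which $2K+D$ has degree $0$ or $-1$, so it preserves $\chi(2K+D)$. Putting $\zeta=K'\cdot(2K'+D')=K'\cdot P$ we obtain from Riemann--Roch
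\begin{equation}\label{eq:zeta}
K'^2=\zeta+p_a(D')-p,\qquad \chi(3K'+D')=p+\zeta.
\end{equation}

\begin{lem}[Primitivity of twigs]\label{lem:prim}
A $\Q$-divisor supported on $\Delta$ which is numerically equivalent to an integral divisor is integral.
\end{lem}
\begin{proof}
We may choose the integral divisor with support in $D'$. The difference is then $\sum\lambda_j\div g_j$ with $\lambda_j\in\Q$. On a common log resolution $A_j$ lies on a cycle of the boundary, so its center on $X'$ is disjoint from $\Delta$. Hence $\sum_i\lambda_i\ord_{A_j}g_i\in\Z$ for every $j$. The matrix $(\ord_{A_j}g_i)$ is unitriangular, so $\lambda_j\in\Z$.
\end{proof}

\begin{prop}[The two numerical cases]\label{prop:mmp}
We have $p\geq1$, and one of the following holds.
\begin{enumerate}[(I)]
\item $q\leq p-1$ and $\zeta\geq1-2p$.
\item $P$ is big, $\zeta\geq0$ and $p_a(D')+\zeta<p$.
\end{enumerate}
\end{prop}
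\begin{proof}
Assume that $P$ is big. Kawamata--Viehweg vanishing gives $q\leq h^0(3K'+D')=p+\zeta$. If $\zeta<0$ then $p\geq1$ and (I) holds. Let $\zeta\geq0$. If $K'^2\geq0$ then $-K'$ is effective and nonzero by Riemann--Roch. This forces $K'\cdot P=0$, contrary to the Hodge index theorem. So $K'^2<0$, which gives (II).

If $P\equiv0$ then $\Delta=0$ by Lemma \ref{lem:prim}. So $p=1$ and $q=\zeta=0$.

Otherwise $P$ defines a fibration with general fiber $\Psi$. Since $D'\cdot\Psi>0$, we have $K'\cdot\Psi=-2$. Hence $q=0$, $\zeta<0$ and $2P\equiv-\zeta\Psi$. If $\zeta$ is even then Lemma \ref{lem:prim} gives $\Delta=0$, so $p=1-\zeta/2$. If $\zeta$ is odd then it gives $2\Bk\Delta=\Delta$, so
\[2(2K'+D')\sim\Delta-\zeta\Psi.\]
Modulo $2$, the kernel of the intersection matrix of a fiber is spanned by the fiber itself. So the part of $\Delta$ lying in one fiber is either zero or congruent to this fiber modulo $2$. Two nonzero parts would contradict Lemma \ref{lem:prim}, and $\Delta\neq0$ because $\Psi$ is primitive. Thus $\Delta+\Psi$ is equivalent to twice an effective divisor, and $p\geq(1-\zeta)/2$.
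\end{proof}

\section{Foliations}\label{sec:fol}

In this section we assume that $n\geq1$ and $q\leq p-1$.

\subsection{Numerical invariants}
Put $\Omega=\Omega^1_X(\log D)$. We have $h^0(\Omega)=h^0(K+D)=n$, and the residue sequence gives $H^1(\Omega)=0$. Since $c_2(\Omega)=e(U)=1$, every divisor $Q$ satisfies
\begin{equation}\label{eq:RR}
\chi(\Omega(Q))=\chi(Q)+\chi(K+D+Q)-1.
\end{equation}
A surface of log general type has no logarithmic vector fields, so $H^2(\Omega(K))=0$. Hence
\[V=H^0(\Omega(K))\]
has dimension at least $p\geq1$.

To a nonzero $\omega\in V$ we attach its divisor of zeros $Z$, and we put
\[N=Z-K,\qquad L=K+D-N,\qquad u=h^0(L).\]
There is an exact sequence
\begin{equation}\label{eq:seq}
0\to\cO(N)\to\Omega\to\mathcal I(L)\to0,
\end{equation}
where $\mathcal I$ is an ideal sheaf of finite colength $z$. Comparing Chern classes gives $N\cdot L+z=1$.

\begin{lem}[Riemann--Roch relations]\label{lem:RR}
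For every nonzero $\omega\in V$ the following hold.
\begin{enumerate}[(1)]
\item $\chi(L)=u$ and $\chi(N)=n+z-u$.
\item $\chi(Z)+\chi(K+L)=p+z$ and $\chi(K+L)\leq h^0(K+L)\leq q$. In particular, $\chi(Z)\geq1+z$.
\item $h^0(\Omega(-N))\geq\chi(\Omega(-N))=\chi(Z)+u-1$.
\end{enumerate}
\end{lem}
\begin{proof}
By (A), none of $N-D$, $-L$, $2N-D$ is effective. Neither is $K-N=2K-Z$. So $H^2$ vanishes for $L$, $K+L$, $L-N$ and $N$. Then \eqref{eq:seq} gives $H^1(\mathcal I(L))=0$, hence $H^1(L)=0$, and (1) follows. For (2) we twist \eqref{eq:seq} by $K$ and use $K+L+Z=3K+D$. Twisting by $-N$ gives $H^2(\Omega(-N))=0$, so (3) follows from \eqref{eq:RR} and $\chi(-N)=\chi(Z)$.
\end{proof}

\subsection{Comparison with logarithmic forms}

\begin{lem}[Compact levels]\label{lem:levels}
Let $T$ be a connected compact curve on a smooth projective surface. Let $\alpha\neq0$ be a closed holomorphic $1$-form near $T$ whose pullback to each component of $T$ vanishes. If $T$ is not negative definite then it supports a fiber of a morphism onto a curve, and $\alpha$ vanishes on the fibers.
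\end{lem}
\begin{proof}
Near $T$ we have $\alpha=dh$ with $h|_T=0$. If the zero set of $h$ near $T$ had a branch outside $T$, then $T$ would be negative definite by Zariski's lemma. So the nearby levels of $h$ are compact and pairwise disjoint.
\end{proof}

\begin{prop}[Independence]\label{prop:indep}
If $\theta\in H^0(\Omega)$ and $\omega\in V$ are nonzero then $\theta\wedge\omega\neq0$.
\end{prop}
\begin{proof}
Suppose that $\theta\wedge\omega=0$. Then we may take for $N$ the divisor of zeros of $\theta$. It is nonzero, as $K$ is not effective.

Assume first that $N^2<0$. We have $\chi(N)+\chi(Z)=2+N^2$ and $u\leq h^0(K+D)=n$. So Lemma \ref{lem:RR} gives $z\leq\chi(N)\leq1+N^2-z$. Thus $u=n$, $\chi(N)=0$ and
\begin{equation}\label{eq:minus1}
z=0,\qquad N^2=-1,\qquad N\cdot D=-1.
\end{equation}
By Lemma \ref{lem:RR}(3) all logarithmic forms vanish along $N$. In particular, the foliation of $d\log g_n$ is also defined by an element of $V$, and we replace $\theta$ by $d\log g_n$.

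If $N^2\geq0$ then Lemma \ref{lem:levels} applies to a connected component of $N$, since $\theta$ has zero residue along all components of $D$ meeting $N$.

In both cases, after toric blowups, $\theta$ is the pullback of a logarithmic form under a morphism $\phi\colon X\to\P^1$ with connected fibers. Let $\nu\geq2$ be the number of fibers contained in $D$; we put two of them over $0$ and $\infty$. Let $\Phi$ be a general fiber and put $d=D\cdot\Phi$ and $f=-e(\Phi\cap U)$. We have $K\cdot\Phi=(K+N)\cdot\Phi\geq0$, so $f\geq d\geq1$. For $b\in\phi(U)$ let $E_b$ be the reduced closure of $\phi^{-1}(b)\cap U$. Then
\[N\equiv(\nu-2)\Phi+\sum_b(\Phi-E_b),\qquad 1=(\nu-2)f+\sum_b\big(e(E_b\cap U)+f\big).\]
By (C) the terms of the last sum are non-negative, and a fiber of $\phi|_U$ of multiplicity $a$ contributes at least $(1-\frac1a)f$. Since $N^2=\sum E_b^2$, either all $E_b^2$ vanish, or \eqref{eq:minus1} holds and exactly one $E_b$, call it $E$, has $E^2=-1$. In the latter case $E$ is smooth, because $z=0$, and hence irreducible.

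Suppose that $\nu=2$ and $\phi|_U$ has no multiple fiber. Then $N\equiv\Phi-E$, so $D\cdot E=d+1$. But $E$ meets the rest of its fiber once, and this rest meets the horizontal part of $D$. So $D\cdot E\leq d$; a contradiction.

Suppose that $\nu=2$ and the fiber of $\phi|_U$ over $b$ is multiple. Then $d\leq f\leq2$. Since $\Pic U=0$, the function $\phi-b$ is a unit times a proper power. If the horizontal part of $D$ is irreducible then this unit is a monomial in $\phi$, which contradicts the connectedness of fibers. So the horizontal part consists of two sections, $f=2$, and there is exactly one multiple fiber, of multiplicity $2$. The sections do not meet $E_b$, so $E_b=E$ and $D\cdot E\leq2$. On the other hand, \eqref{eq:minus1} gives $D\cdot E=3$; a contradiction.

Thus $\nu\geq3$ and $d=f=1$. Then $g_n$ is a function of $\phi$ and every cycle of the boundary lies in a fiber. So $\ord g_n$ has constant sign along each cycle. But $A_n$ lies on a cycle, and the orders of $g_n$ along its two neighbors add up to $\ord_{A_n}g_n=1$; a contradiction.
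\end{proof}

\begin{cor}[Nonsingularity]\label{cor:num}
We have $n=1$ and $\dim V=p$. For every nonzero $\omega\in V$ we have $z=0$ and
\begin{gather*}
h^0(\Omega(-N))=\chi(\Omega(-N))=u,\qquad h^0(K+L)=\chi(K+L)=q=p-1,\\
N^2=-u,\qquad N\cdot K=u,\qquad N\cdot D=1-2u.
\end{gather*}
\end{cor}
\begin{proof}
Each nonzero $\theta$ gives an injection $V\to H^0(2K+D)$, which is an isomorphism by dimension. Over $\C$ there is no pencil of isomorphisms, so $n=1$. Similarly, $\theta$ gives an injection $H^0(\Omega(-N))\to H^0(L)$. Hence all inequalities in Lemma \ref{lem:RR} are equalities, $z=0$ and $\chi(Z)=1$. The intersection numbers follow from $\chi(Z)=1$, $\chi(N)=1-u$ and $N\cdot L=1$.
\end{proof}

Thus $\omega$ gives a nowhere vanishing section $\eta$ of $\Omega(-N)$. For a component $C$ of $D$ put $x_C=-N\cdot C$. We call $C$ \emph{invariant} if the residue of $\eta$ along $C$ is nonzero; then $x_C\geq0$. Otherwise we call $C$ \emph{transverse}. Then $\eta$ trivializes $\Omega^1_C(\log(D-C))(-N)$, so $x_C=2-\beta_C$. Two transverse components are disjoint, as $\eta$ would vanish at a common point.

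\subsection{Pencils of foliations}

\begin{prop}[A special member of a pencil]\label{prop:pencil}
If $p\geq2$ then there is $\omega\in V$ with $u=1$ for which each side of $D$ contains a branching transverse component.
\end{prop}
\begin{proof}
It suffices to find $\omega$ with $u=1$ and $N\cdot F>0$, since then each side contains a component with $x_C<0$.

For every nonzero $\omega$ we have $h^0(Z)+h^0(K+L)-1\leq q$, so $h^0(Z)=1$. Hence independent elements of $V$ have nonzero wedge product, and general members of a pencil share the same $Z$. The number $u$ is the dimension of the subspace of $V$ vanishing along $Z$, so it takes a value greater than $1$. Fix $\omega$ for which $u\geq2$ is as small as possible.

Let $\eta'\in H^0(\Omega(-N))$ be independent of $\eta$ and let $M\sim L-N$ be the divisor of $\eta\wedge\eta'$. By \eqref{eq:p},
\[M^2=(K+D)^2-4N\cdot L=p-5,\]
so $M\neq0$ by \eqref{eq:bmy}. The ratio $\eta'/\eta$ is locally constant on $\Supp M$; let $M_t$ be the part of $M$ on which it equals $t$. Assume that $M_t\neq0$. By Corollary \ref{cor:num} the zero scheme of $\eta'-t\eta$ is a divisor $Y_t\leq M_t$, and it has the same support as $M_t$. The corresponding foliation has $N_t=N+Y_t$ and $L_t=L-Y_t$. It has $h^0(L_t)=1$ by the choice of $u$. So $K\cdot Y_t=1-u$, and $\chi(Y_t)\leq h^0(Y_t)=1$ gives $Y_t^2\leq-1$.

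Along $M_t-Y_t$ the nowhere vanishing sections of $\Omega(-N)$ and $\Omega(-N_t)$ are proportional. Therefore
\begin{equation}\label{eq:orth}
Y_t\cdot C=0\quad\text{for every component $C$ of }M_t-Y_t.
\end{equation}
We cut $M_t$ into layers
\[M_{t,j}=\min(M_t,jY_t)-\min(M_t,(j-1)Y_t),\qquad j\geq1,\]
so $M_{t,1}=Y_t$. Let $i<j$. A component $C$ of $M_{t,j}$ has the same coefficient in $M_{t,i}$ as in $Y_t$, so $M_{t,i}\cdot C\leq Y_t\cdot C=0$. It follows that $M^2\leq\sum_{t,j}M_{t,j}^2$.

We claim that every nonzero layer $R=M_{t,j}$ with $j\geq2$ has $R^2<0$. By \eqref{eq:orth} the support of $M_t-Y_t$ is negative semi-definite. So if the claim fails then $R$ is nef and $R^2=R\cdot Y_t=R\cdot M=0$. From $\chi(R)\leq1$ we get $K\cdot R\geq0$. From $\chi(K+L_t+R)\leq q=\chi(K+L_t)$ we get $2L_t\cdot R+K\cdot R\leq0$. Since $L_t$ is effective, $K\cdot R=L_t\cdot R=0$. Now $K+D\sim2L_t+2Y_t-M$ gives $D\cdot R=0$. This is impossible, as $D$ supports an ample divisor.

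There are therefore at most $-M^2\leq3$ nonzero layers. So $M\leq Y_{t_1}+Y_{t_2}+Y_{t_3}$ for some $t_i$, not necessarily distinct. We have $3N+M\sim D+Z$, hence
\[(N_{t_1}+N_{t_2}+N_{t_3})\cdot F\geq D\cdot F>0.\qedhere\]
\end{proof}

\subsection{Closed forms}\label{ssec:closed}
For the rest of this section we fix $\omega$ with $u=1$ and we assume that there is a \emph{branching transverse component $H$ with $m_H\neq0$.}

Since $\Pic U=0$, we may write $N=\sum n_CC$ with $C\leq D$ and view $\eta$ as a nowhere vanishing $1$-form on $U$. Both $d\eta$ and $d\log g\wedge\eta\neq0$ lie in the line $H^0(L)$, so $d\eta=\lambda\,d\log g\wedge\eta$ for some $\lambda\in\C$. Thus the multivalued form
\[\alpha=g^{-\lambda}\eta\]
is closed. Its order along $C$, as a logarithmic form, is $c_C=n_C-\lambda m_C$, and $N\equiv\sum c_CC$.

Near a general point of $C=\{y=0\}$ write $\alpha=y^{c_C}(a\,dy/y+b\,dx)$. Closedness gives $\partial_xa=c_Cb$ on $C$. So transverse components have $c_C=0$. Taking $C=H$ we see that $\lambda\in\Q$. Near a common point of two components write $\alpha=x^{c_1}y^{c_2}(a_1dx/x+a_2dy/y)$. If $c_1=0<c_2$ then $c_2a_1+y\partial_ya_1=0$ on $\{x=0\}$. So $a_1$ vanishes there and this component is transverse.

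We now perform toric blowups until no two adjacent components have orders $c$ of strictly opposite signs, blowing up only points where this happens. We keep writing $(X,D)$ for the result until the end of the section. The sheaf $\Omega$ and the divisors $N$ and $K+D$ pull back, and $x_C=0$ on the new components. So we still have
\begin{equation}\label{eq:N}
N^2=-1,\qquad N\cdot K=1,\qquad\sum x_C=1.
\end{equation}

A \emph{piece} is a connected component $B$ of the union of the invariant components. We put $x_B=\sum_{C\leq B}x_C$. By the above, a piece is either \emph{positive} (all $c_C>0$) or \emph{non-positive} (all $c_C\leq0$). The divisor $\Xi_B=\sum_{C\leq B}c_CC$ satisfies $\Xi_B\cdot C=-x_C$ for $C\leq B$. So a piece with $x_B>0$ is positive if and only if it is negative definite.

\begin{lem}[An effectivity criterion]\label{lem:eff}
Let $T\leq D$ be reduced and nonzero. If $2N\cdot T-\beta(T)+\chi(\cO_T)>0$ then $2N-(D-T)$ is effective. Moreover, $\beta_H=3$.
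\end{lem}
\begin{proof}
By \eqref{eq:seq} and Corollary \ref{cor:num} we have $h^0(L-N)=\chi(L-N)=0$. The number in the statement equals $\chi(L-N-T)$, and $K-(L-N-T)=2N-(D-T)$. So the first claim follows from Serre duality. For $T=H$ the number is $\beta_H-3$. Since $m_H\neq0$, the components of $D-H$ span $\Pic X\otimes\Q$, so $D-H$ is big. Thus $\beta_H\geq4$ would contradict (A).
\end{proof}

\begin{lem}[The shape of the boundary]\label{lem:shape}
No piece contains the loop, and one of the following holds.
\begin{enumerate}[(a)]
\item $H$ is the only transverse component and $x_B=1$ for every piece $B$.
\item There is exactly one more transverse component $H'$. One piece $\Pi$ has $x_\Pi=0$; it is the support of a nef divisor $\Phi$ with $\Phi^2=0$, and $\Xi_\Pi$ is a rational multiple of $\Phi$. The remaining pieces $B_1,\ldots,B_k$, where $k=\beta_{H'}$, are positive and have $x_{B_j}=1$. If $Q_j\leq B_j$ is the component with $x_{Q_j}=1$ then $\sum c_{Q_j}=1$.
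\end{enumerate}
\end{lem}
\begin{proof}
Let $\tau$ be the number of transverse components and let $\iota\in\{0,1\}$ be the number of pieces containing the loop. There are $\iota+\sum(\beta_C-1)$ pieces, where $C$ runs over the transverse components. So $\sum x_C=1$ can be written as
\begin{equation}\label{eq:count}
\tau+\iota+\sum_B(x_B-1)=1.
\end{equation}
If all $x_B$ are positive we get (a).

Let $\Pi$ be a piece with $x_\Pi=0$. Its intersection matrix is degenerate. Indeed, $\Xi_\Pi$ lies in the kernel. If $\Xi_\Pi=0$ then $\alpha$ is a single-valued logarithmic form near $\Pi$ (use Lemma \ref{lem:sides}(1) if $\Pi$ contains the loop), and its nonzero residue divisor lies in the kernel. The only relation among the components of $D$ involves $H$. So by the Hodge index theorem $\Pi$ is negative semi-definite, which gives $\Phi$, and all other pieces are negative definite. If $H$ were the only transverse component then $\Phi\cdot\div g=m_H\Phi\cdot H\neq0$, which is absurd. Now \eqref{eq:count} gives (b), and $\sum c_{Q_j}=-N^2=1$.
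\end{proof}

\begin{lem}[Exclusion of an orbifold pencil]\label{lem:pencil}
In case \textup{(b)} the piece $\Pi$ is non-positive.
\end{lem}
\begin{proof}
Suppose that $\Pi$ is positive. Then $\alpha$ becomes holomorphic on a smooth model of the cyclic cover on which $g^\lambda$ is single-valued, and it vanishes on the preimage of $\Pi$. By Lemma \ref{lem:levels} the foliation is a fibration $\phi\colon X\to\P^1$ with connected fibers and $\phi^{-1}(\infty)=\Pi$. We take for $\Phi$ its fiber.

The pieces are vertical and consist of $\rho(X)-1$ independent curves. So for $b\in\C$ the fiber over $b$ has exactly one component $E_b$ not contained in $D$; let $a_b$ be its multiplicity. Since $\alpha$ has no zeros on $U$, up to a constant
\[\alpha=\prod_b(\phi-b)^{1/a_b-1}d\phi.\]
Positivity of $\Pi$ means that $\delta:=\sum(1-1/a_b)-1>0$. The numbers $a_b$ are pairwise coprime. Indeed, suppose a prime $l$ divides $a_b$ and $a_{b'}$. Since $\Pic U=0$ and the units have rank one, some $(\phi-b)^i(\phi-b')^j$ with $(i,j)\not\equiv0\bmod l$ is an $l$-th power, contrary to the connectedness of fibers. So $\delta\geq\frac16$, and if $\delta\leq\frac14$ then the multiplicities greater than $1$ are $2$ and $3$.

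The formula for $\alpha$ gives $N^2=\sum E_b^2$. So one curve, say $E=E_0$, has $E^2=-1$, and all $B_j$ lie in its fiber. The other finite fibers are irreducible, and their reductions are smooth and transversal to $D$. Put $a=a_0$, $d=D\cdot\Phi$ and $f=-e(\Phi\cap U)$. We obtain
\[N\equiv(\delta+\tfrac1a)\Phi-E,\qquad 1=e(U)=e(E\cap U)+(\delta+\tfrac1a)f\geq\delta f,\]
where the inequality is (C). Hence $f\leq6$.

There is $b\neq0$ with $a_b\geq2$. The curve $E_b$ is not rational and meets both $H$ and $H'$, and $f=a_b(2p_a(E_b)-2+E_b\cdot D)$. So the fibration is elliptic and $d=f\geq4$. It follows that $\delta=\frac16$ and $a\leq3$.

The curve $E$ meets each $B_j$ once, so $k\leq a$. Each $B_j$ meets $H+H'$, so $D\cdot E\leq k+(d-k)/a$. By \eqref{eq:N} we have $D\cdot E=1+(\delta+\frac1a)d$. Therefore $k(1-\frac1a)\geq1+\frac d6\geq\frac53$, which gives $k=a=3$. Also $K\cdot E=-1$. Thus $E$ is a $(-1)$-curve of multiplicity $3$ meeting three fiber components of multiplicity $1$.

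Consider the cover $s^3=\phi$, which is \'etale over $U$. Over $E$ lies a curve of genus one, so the induced elliptic fibration has trivial monodromy over the whole $s$-line $\C$. By the global invariant cycle theorem this triple cover of $U$ has $b_1\geq2$. On the other hand, $H_1(U,\Z)\cong\Z$, so the Alexander module of $U$ is annihilated by an integral polynomial with value $1$ at $1$. Such a polynomial does not vanish at cube roots of unity, so the cover has $b_1=1$; a contradiction.
\end{proof}

\begin{prop}[One branching transverse component]\label{prop:one}
$H$ is the only branching transverse component.
\end{prop}
\begin{proof}
Suppose that we are in case (b) with $k\geq3$. For $T=\Pi+H+H'$ put $r=\Pi\cdot(H+H')$. Then $N\cdot T=k-1$, $\beta(T)=k+3-r$ and $\chi(\cO_T)=3-r$. So by Lemma \ref{lem:eff} the divisor $2N-\sum B_j$ is equivalent to some $\Gamma\geq0$, and
\[2\sum\Xi_{B_j}\equiv\Gamma+\sum B_j-2\Xi_\Pi.\]
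The right-hand side is effective by Lemma \ref{lem:pencil}. The left-hand side has negative definite support, so the two are equal. Then $c_{Q_j}\geq\frac12$ for all $j$, contrary to $\sum c_{Q_j}=1$.
\end{proof}

\section{Proof of Theorem \ref{thm:main} and a discussion of assumptions}\label{sec:proof}

Suppose that Theorem \ref{thm:main} fails. Removing bubbles as long as possible we reach the setting of Section \ref{sec:mmp} with $n\geq1$. We exclude the two cases of Proposition \ref{prop:mmp}.

\subsection{Case (I)}
By Corollary \ref{cor:num} and Propositions \ref{prop:pencil} and \ref{prop:one} we have $n=p=1$ and $q=0$. Let $\omega$ span $V$, so $u=1$. By \eqref{eq:zeta}, $K'^2\geq p_a(D')-2$, that is,
\begin{equation}\label{eq:size}
\#D'\leq13-p_a(D')\leq12.
\end{equation}

\begin{lem}[Components of small weight]\label{lem:small}\
\begin{enumerate}[(1)]
\item Every component of $D$ of weight at most $1$ is transverse.
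\item If $\pi$ is an isomorphism then $Z=0$, so $w_C=2+x_C$ for all $C\leq D$.
\item Some component $H$ has $w_H\leq1$ and $m_H\neq0$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Suppose that $C$ is invariant and $w_C\leq1$. Then $Z\cdot C=w_C-2-x_C<0$, so $C$ is a $(-1)$-curve contained in $Z$. We get $p\geq\chi(L+C)=\beta_C-1+x_C\geq2$; a contradiction.

(2) We have $Z^2=K\cdot Z=K^2+1\geq0$. If $Z\neq0$ then $K+Z$ is effective by Riemann--Roch. So is $K+Z+L=3K+D$, contrary to $q=0$.

(3) Suppose not. By Lemma \ref{lem:trees} each side has at least six components. We claim that $\pi$ contracts none of them. Consider the first step which does; by Lemma \ref{lem:sides}(2) its curve $\ell$ lies in a side. The self-intersection of $\ell$ has increased, so $\ell$ passes through a double point created earlier. The curves over this point have $m_C=0$, so the second branch belongs to the opposite side. It is tangent to $\ell$, hence $\ell$ meets nothing else except $\Delta_\ell$. Then the side containing $\ell$ is a chain, so it is negative definite; a contradiction.

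By \eqref{eq:size}, $\pi$ is an isomorphism and $D=D^++D^-$. By (2) all $x_C$ are non-negative, and their sum is $1$. Then $N\cdot\div g\neq0$; a contradiction.
\end{proof}

So Section \ref{ssec:closed} applies to $H$. We have $\beta_H=3$, and by Proposition \ref{prop:one} all other components of $D$ have weight at least $2$. The orders $c$ of the three neighbors of $H$ add up to $N\cdot H=1$. Below, pieces are taken on the toric blowup, while components are counted and weights are measured on the minimal completion.

In case (b) of Lemma \ref{lem:shape} we have $\beta_{H'}\leq2$, and both $H$ and $H'$ meet $\Pi$. Indeed, $m_H\Phi\cdot H+m_{H'}\Phi\cdot H'=0$, so otherwise $\Phi\cdot H=m_{H'}=0$. Then $D-\Pi-H'$ is connected and negative semi-definite, and it contains the loop. The numbers $m_C$ give a vector in the kernel of its intersection matrix, so they have constant sign, contrary to Lemma \ref{lem:sides}(1). We distinguish three configurations.

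\smallskip
\emph{Case \textup{(a)}, or case \textup{(b)} with $H\cdot\Pi=2$.} The loop is contained in the sum of $H$ and one piece. This piece is non-positive, by Lemmas \ref{lem:sides}(2) and \ref{lem:pencil}. So the third neighbor $R$ of $H$ has $c_R\geq1$. It lies in a positive piece $B$ with $\beta(B)=1$ and $x_B=1$. This piece is not a twig, as then $c_R<1$. Hence $\pi$ is an isomorphism.

By Lemma \ref{lem:small}(2), $B$ consists of $(-2)$-curves and one $(-3)$-curve, and $K+\Xi_B$ is orthogonal to its components. Since $c_R\geq1$, $B$ does not contract to a log terminal point. With these weights, every tree with at most five vertices is an admissible chain or fork, except for the star with four arms. The star contradicts Lemma \ref{lem:trees}(1), so $\#B\geq6$. The side not containing $H$ has no component in $H+B$, by Lemma \ref{lem:sides}(2), and it has at least six components. Thus $\#D\geq13$, contrary to \eqref{eq:size}.

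\smallskip
\emph{Case \textup{(b)} with $H'\cdot\Pi=2$.} Since $N\cdot H'=0$, we have $\Xi_\Pi=0$. So the orders $c_C$ vanish on the loop, and $\lambda\in\Z$ by Lemma \ref{lem:sides}(1). Then $c_{Q_1}$ and $c_{Q_2}$ are positive integers with sum $1$; a contradiction.

\smallskip
\emph{Case \textup{(b)} with $H\cdot\Pi=H'\cdot\Pi=1$.} By Lemma \ref{lem:sides}(2) the loop passes through $\Pi$, $H$, a piece $B_2$ and $H'$. The other piece $B_1$ meets only $H$. Let $R_j\leq B_j$ be the neighbor of $H$. From $N\cdot H'=0$ we get $\Xi_\Pi\neq0$. So $c_{R_1}+c_{R_2}>1=c_{Q_1}+c_{Q_2}$, and $c_{R_j}>c_{Q_j}$ for some $j$.

Let $T$ be the image, on the minimal completion, of the connected component of $B_j-Q_j$ containing $R_j$. The divisor $N$ is orthogonal to the components of $T$, and all neighbors of $T$ other than $Q_j$ have $c\leq0$. So the inverse of the negated intersection matrix of $T$ has an entry greater than $1$ in the row of $R_j$. These entries do not increase when weights increase. For the inverse Cartan matrices of types ${\rm A}_1,\ldots,{\rm A}_4$ and ${\rm D}_4$, the only entries greater than $1$ are the diagonal entries at the inner vertices of ${\rm A}_4$ and ${\rm D}_4$. They drop below $1$ if that vertex has weight $3$. Therefore $\#T\geq4$, and if $\#T=4$ then $w_{R_j}=2$.

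The image of $\Pi$ has at least six components by Lemma \ref{lem:trees}. Counting also $T$, $Q_j$, $H$ and the other piece gives $\#D\geq13$. So $\pi$ is not an isomorphism, which means that $H$ is a $(-1)$-curve and $B_1$ is a $(-2)$-twig. Then $c_{R_1}\leq c_{Q_1}$, so $j=2$. After the contraction of $H+B_1$ the two branches through the new point are tangent and lie on the loop, so no further step is possible. By \eqref{eq:size},
\[7+\#T\leq\#D'\leq12-\#B_1.\]
Hence $\#B_1=1$, $\#T=4$ and $w_{R_2}=2$. The divisor $\Psi=B_1+2H+R_2$ is nef, with $K\cdot\Psi=-2$ and $N\cdot\Psi=1$. So $Z\cdot\Psi=-1$; a contradiction. This excludes case (I).

\subsection{Case (II)}\label{ssec:large}
We have $n\leq p_a(D')<p$. So \eqref{eq:bmy2} gives $n=1$, and $p\geq2$. Let $s\geq2$ be the number of branching components of $D$ and let $t$ be the number of tips. Then $t=\sum(\beta_C-2)\geq s$, the sum being over the branching components. By \eqref{eq:bmy}, $p\leq3$.

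We extend $\pi$ to $(X,D)\to(X'',D'')$ by contracting boundary $(-1)$-curves with $\beta=3$ as long as possible. They are orthogonal to $P$, and each contraction raises both $K^2$ and the arithmetic genus of the boundary by one. So, as in Proposition \ref{prop:mmp},
\[K_{X''}^2=\zeta+p_a(D'')-p<0.\]
A $(-1)$-curve of $D$ with $\beta=3$ is orthogonal to the nef and big divisor $\pi^*P$, so it is contracted by $X\to X''$. There are thus at most $p-2$ such curves. If $p=2$ then $X=X''$ and $K^2=-1$. If $p=3$ then either $X=X''$ and $K^2\geq-2$, or $K_{X''}^2=-1$ and $X$ resolves one point of $D''$ of type ${\rm A}_2$, ${\rm A}_3$ or ${\rm D}_4$; so $K^2\geq-4$. By \eqref{eq:p},
\[\sum_{C\leq D}(w_C+\beta_C-4)=(2K+D)\cdot D=K\cdot D=p-1-K^2.\]
Only tips can give negative terms. Since $2K+D$ is big, a branching component gives a positive term, unless it is a $(-1)$-curve with $\beta=3$. Therefore
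\begin{equation}\label{eq:tips}
\sum_{\text{tips }C}(w_C-3)\leq\begin{cases}2-s&\text{if }p=2,\\7-s&\text{if }p=3.\end{cases}
\end{equation}

The divisor $3K'+D'$ is effective by \eqref{eq:zeta} and vanishing. Each blowdown in $\pi$ contracts a curve on which $3K+D$ is negative, so $3K+D$ is effective, too. Let $X\to Y$ contract all non-branching components of $D$, and let $\bar C$ be the image of a branching component $C$. Let $\sigma_C$ be the sum of $1/d(T)$ over the maximal twigs $T$ meeting $C$, and put $k_C=\beta_C-2-\sigma_C$. For rational $\epsilon_C\in[0,\frac23]$, inequality (B) for $(Y,\sum(1-\epsilon_C)\bar C)$ reads
\begin{equation}\label{eq:Q}
4-p\geq\ind D+\sum_Ck_C\epsilon_C+\sum_C\bar C^2\epsilon_C^2-\sum_{\{C,C'\}}\bar C\cdot\bar C'\,\epsilon_C\epsilon_{C'},
\end{equation}
where the last sum is over unordered pairs of distinct branching components. Indeed, $e_{\rm orb}$ equals $1-\sum k_C\epsilon_C$ plus this last sum. Moreover, $K_Y+\sum\bar C$ has square $p-1+\ind D$ and degree $k_C$ on $\bar C$.

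We have $\sum\sigma_C\leq\ind D$ and $\bar C^2\geq\sigma_C-w_C$. Small equal $\epsilon_C$ give $\ind D<4-p$. If $C$ is the only branching component of a side, then the image of $F$ is a multiple of $\bar C$, so $\bar C^2\geq0$ and
\begin{equation}\label{eq:single}
4-p\geq\ind D+\tfrac23k_C.
\end{equation}
Such a component exists if $s\leq3$. If $s=2$ then the two curves $\bar C$ are numerically proportional. Taking both $\epsilon_C$ equal to $\frac23$ we then get $4-p>\frac23t$, so
\begin{equation}\label{eq:two}
s=2\quad\Longrightarrow\quad p=t=2.
\end{equation}

\smallskip
\emph{Assume that $p=3$.} Then $s\geq3$. By \eqref{eq:tips} and the Cauchy--Schwarz inequality, $1>\ind D\geq t^2/(3t+7-s)$, which forces $t=s=3$. The weights of the tips satisfy $w_1+w_2+w_3\leq13$. One of the three maximal twigs, say the third, does not meet the component $C$ in \eqref{eq:single}. So
\[1\geq\frac23+\frac1{3w_1}+\frac1{3w_2}+\frac1{w_3}\geq\frac23+\frac1{13}\Big(1+\frac2{\sqrt3}\Big)^2>1;\]
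a contradiction.

\smallskip
\emph{Assume that $p=2$.} Then $\#D=12$ and $K\cdot D=2$. Suppose that all branching components have $\beta=3$. Then all weights are at least $2$, so by Lemma \ref{lem:trees} both sides are of type $\widetilde{\rm D}_5$. This gives $K\cdot D=0$; a contradiction.

Hence $t\geq s+1$, and $s\geq3$ by \eqref{eq:two}. Since $\frac1w\geq\frac13-\frac{w-3}6$ for integers $w\geq2$, inequality \eqref{eq:tips} gives $2>\ind D\geq\frac t3+\frac{s-2}6$. So $s=3$ and $\ind D\geq\frac32$.

A component $C$ with $w_C\leq1$ has $\beta_C\geq4$ and $\sigma_C\leq\frac12(\beta_C-1)$. Taking $\epsilon_C=\frac23$ and all other $\epsilon$'s zero in \eqref{eq:Q} would give
\[\tfrac12\geq\tfrac23(\beta_C-2-\sigma_C)+\tfrac49(\sigma_C-1)\geq\tfrac59.\]
So all weights are at least $2$ and each side has exactly six components. One side has a single branching component $C$, and $\beta_C\geq4$ by Lemma \ref{lem:trees}(2). By Lemma \ref{lem:trees}(1), $\sigma_C\leq\frac12+\frac13(\beta_C-2)$, so $k_C\geq\frac56$. This contradicts \eqref{eq:single}, and Theorem \ref{thm:main} is proved. \qed

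\subsection{The classification}

\begin{proof}[Proof of Corollary \ref{cor:main}]
By \cite[Theorems 1.3 and 1.6]{Pe}, if $\kappa(2K+D)=-\infty$ then $S$ is on the list and has the properties stated in (1). Assume that $\kappa(2K+D)\geq0$. By Theorem \ref{thm:main}, $S$ contains no bubble, so Section \ref{sec:mmp} applies with $n=0$. Proposition \ref{prop:mmp} gives $K\cdot(K+D)=p\geq1$, which proves (1).

We have $p\leq5$, $\zeta\geq1-2p$ and $K'^2\leq9$. So \eqref{eq:zeta} bounds $\rho(X')$ and $p_a(D')$. This bounds the $\delta$-invariants of the singular points of $D'$ and their number. Since $X$ is the minimal log resolution of $(X',D')$, it bounds $\#D=\rho(X)$, too. A component with $w_C\leq0$ is nef, so it has $w_C\geq4-\beta_C$. Moreover, $\sum(w_C-2)=p-K^2$. Thus only finitely many weighted graphs occur. Each of them determines an ample divisor supported on $D$ with fixed Hilbert polynomial, so the pairs $(X,D)$ are bounded by Matsusaka's theorem. This proves (2).
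\end{proof}

The following example shows that Theorem \ref{thm:main} does not extend to $\Q$-homology planes.

\begin{ex}[Bubbles on a $\Q$-homology plane]\label{ex:rational}
The polynomial $y^2-x^3+3x$ extends to a rational elliptic surface. The complement of $\A^2$ consists of a section $O$ and the reduction $\Theta$ of a fiber of type ${\rm II}^*$. There are two more singular fibers, both nodal. Let $X$ be the blowup at their nodes, let $B_1,B_2$ be their proper transforms and put $D=O+\Theta+B_1+B_2$.

Then $D$ is a rational tree with $12=\rho(X)$ components, which generate a subgroup of index $4$ in $\Pic X$. So $X\setminus D$ is a $\Q$-homology plane, and the two exceptional curves are bubbles. We have $2K+B_1+B_2\sim0$, so $2K+D\sim O+\Theta$ is big, and hence so is $K+D$. This is the geometry met at the end of the proof of Proposition \ref{prop:indep}. The contradiction found there disappears, because here the bubbles are not principal divisors.
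\end{ex}

\end{document}
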